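\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Free circle actions on $(n-1)$-connected $(2n+1)$-manifolds\\ in almost all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide, up to almost diffeomorphism, which $(n-1)$-connected $(2n+1)$-manifolds with torsion free homology admit a free circle action, for every odd $n\ge5$ and for all but finitely many even $n$. For these even $n$, and for $n\equiv5\bmod 8$, no hypothesis on the homology is needed. For the other odd $n$ we allow torsion of order prime to the order of the image of $J$.
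\end{abstract}

\section{Introduction}

Manifolds and actions are smooth, and $M$ denotes a closed oriented $(n-1)$-connected $(2n+1)$-manifold. We say that $M$ \emph{almost admits a free circle action} if $M\#\Sigma$ admits one for some homotopy sphere $\Sigma$. The existence of free circle actions on $M$ was settled for $n=2$ by Duan and Liang \cite{DL} and for $n=3$ by Jiang \cite{Ji}. For larger $n$, Jiang and Su \cite{JS} found all $M$ that almost admit one, assuming that $n\equiv5,7\bmod8$ and that the homology is torsion free. Related constructions appear in \cite{Du,GR}. Here we treat all residues of $n$ and allow torsion.

Let $G=H_n(M)=\pi_n(M)$, with rank $b_n$ and torsion subgroup $T$. The stable tangent bundle defines homomorphisms
$$\alpha\colon G\to\pi_n(BO),\qquad \beta\colon\pi_{n+1}(M)\to\pi_{n+1}(BO).$$
Let $j(n)$ be the order of the image of $J\colon\pi_n(SO)\to\pi_n^s$. It is $2$ for $n\equiv1\bmod8$ and $1$ for $n\equiv5\bmod 8$. For $n=4k-1$ it is the denominator of $B_k/4k$, where $B_1=\frac16$, $B_2=\frac1{30},\dots$ are the Bernoulli numbers.

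\begin{theorem}\label{odd}
Let $n\geq5$ be odd and let $|T|$ be prime to $j(n)$. Then $M$ almost admits a free circle action if and only if one of the following holds.
\begin{enumerate}
\item[(1)] $b_n$ is even, and $T$ is cyclic with a generator of self-linking number $\pm1/|T|$. Moreover $p_k(M)$ is a torsion class if $n=4k-1$, and $\alpha\neq0$ or $\beta=0$ if $n\equiv1\bmod8$.
\item[(2)] $b_n$ is odd and $T=0$. Moreover $p_k(M)$ is divisible by $(2k-1)!\,j(n)$ if $n=4k-1$, and $\alpha=0$ or $b_n\ge3$ if $n\equiv1\bmod8$.
\end{enumerate}
\end{theorem}

For even $n$ we need two more invariants, which go back to Wall \cite{W6}. Suppose $T=0$ and $n\geq14$. Let $\tau_r\in\pi_{r-1}(SO_r)$ classify $TS^r$. The normal bundle in $M\times\R$ of an embedded sphere $y\in\pi_{n+1}(M)$ is
$$\bar\nu(y)=\phi(y)\,\tau_{n+1}+\beta(y)\,\iota\circ\eta\ \in\pi_n(SO_{n+1}).$$
Here $\iota$ generates $\pi_{n-1}(SO_{n+1})$, and the second term occurs only if $8\mid n$. The homomorphism $\phi$ factors through $H_{n+1}(M)=G^*$, so we regard it as an element of $G/2G$. For $n=6$ we put $\phi=0$.

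We call $\alpha$ \emph{even} if it vanishes mod $2$ and \emph{odd} otherwise. Suppose $8\mid n$, $\alpha$ is odd and $\alpha(\phi)=0\in\Z/2$. Write $\alpha=au$ with $u\in H_{n+1}(M)$ primitive. Put $\omega=0$ if $u$ is represented by an embedded sphere with trivial normal bundle, and $\omega=1$ otherwise.

\begin{theorem}\label{even}
Let $n$ be even, with $n=6$ or $n\ge14$. If $M$ almost admits a free circle action, then:
\begin{enumerate}
\item[(1)] $T=0$;
\item[(2)] $\phi=0$ or $b_n$ is odd;
\item[(3)] if $8\mid n$ and $\alpha$ is even, then $\beta=0$;
\item[(4)] if $8\mid n$ and $\alpha$ is odd, then $\alpha(\phi)=0$, and either $\omega=0$ or $b_n$ is odd and at least $3$.
\end{enumerate}
These conditions are sufficient if $n\equiv6\bmod8$, if $n\geq64$ and $\alpha(\phi)=0$, and for all even $n\ge180$.
\end{theorem}

\begin{remark}
For $T=0$ and $n\equiv5,7\bmod8$, Theorem \ref{odd} is the result of \cite{JS}. Three questions are left open. We do not treat odd $n$ when $|T|$ and $j(n)$ have a common factor. We do not finish the finitely many cases $n\equiv0\bmod 8$, $n<64$, and $n\equiv2,4\bmod 8$, $n<180$. As in \cite{JS}, we do not determine $\Sigma$.
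\end{remark}

Section \ref{se:normal} gives a normal form for $M$. In Section \ref{se:orbit} we study orbit spaces and obtain the necessary conditions. Section \ref{se:constr} contains constructions, and Theorem \ref{odd} is proved in Section \ref{se:odd}. For even $n$ the main difficulty is the signature of the orbit space, which we adjust in Section \ref{se:sign}. Theorem \ref{even} is proved in Section \ref{se:even}, using a bordism argument given in the Appendix.

\section{A normal form}\label{se:normal}

Write $M^\circ$ for $M$ minus an open disc. Whether $M$ almost admits a free circle action depends only on $M^\circ$. This section applies equally to almost closed manifolds, that is, those bounded by a homotopy sphere. Throughout, $n$ is as in one of the two theorems. We set $n=6$ aside until Section \ref{se:even}.

The Hurewicz map $\pi_{n+1}(M)\to H_{n+1}(M)$ is onto, with kernel $G\circ\eta$. By \cite[Theorem 1]{W1}, each $y\in\pi_{n+1}(M)$ is represented by an embedding with a well defined normal bundle $\nu(y)\in\pi_n(SO_n)$, and
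\begin{equation}\label{wall}
\nu(y+y')=\nu(y)+\nu(y')+\lambda(y,y')\,\delta,\qquad\delta=\tau_n\circ\eta .
\end{equation}
Here $\lambda$ is bilinear with values in $\Z/2$, $\lambda(y,x\eta)=x\cdot y$, and $\lambda(y,y)$ is the image of $\nu(y)$ in $\pi_n(S^{n-1})$. The element $\delta$ generates the kernel of $\pi_n(SO_n)\to\pi_n(SO_{n+1})$.

For even $n$ the group $\pi_n(SO_n)$ has exponent dividing $4$, and exponent $2$ if $8\mid n$. The group $\pi_n(SO_{n+1})$ is $\Z/2\,\tau_{n+1}$, with an extra summand $\Z/2\,\iota\eta$ if $8\mid n$ \cite{Ke}. For odd $n$ the stable class of $\nu(y)$ determines $\nu(y)$ modulo $\delta$.

Let $f\colon\R^4\to\R^3$ be the quadratic Hopf map and let $S^n\subset\R^3\times\R^{n-2}$. Then
\begin{equation}\label{eta}
\{((p,u),z)\in S^n\times\R^4: p=f(z)\}
\end{equation}
is an $(n+1)$-sphere with trivial normal bundle, and it projects to $S^n$ by $\eta$. So if the normal bundle of $x\in G$ reduces to $a\in\pi_{n-1}(SO_{n-3})$, then $\nu(x\eta)=a\circ\eta$. Such a reduction exists if $\alpha(x)=0$. It also exists if $n\ge16$, because $\pi_i(SO_r)\to\pi_i(SO)$ is onto for $r\ge13$ and $i<2r-2$ \cite{BM}.

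For $n=2m\equiv2,4\bmod8$ we have $a\circ\eta=0$ in $\pi_n(SO_n)$. Indeed, $a$ differs by an even multiple of $\tau_n$ from the image of some $a'\in\pi_{n-1}(U_m)$, since the Euler number of $a'$ is divisible by $(m-1)!$. The element $a'\circ\eta\in\pi_n(U_m)=\Z/m!$ has order at most $2$, so it is divisible by $4$.

Thus $\nu(x\eta)=0$ unless $n\equiv0,1\bmod8$ and $\alpha(x)$ is odd, in which case $\beta(x\eta)\ne0$. In particular $\phi$ factors through homology, as claimed in the Introduction.

Let $P(a,b)$ be the plumbing of the disc bundles $a\in\pi_{n-1}(SO_{n+1})$ and $b\in\pi_n(SO_n)$. Assume $\alpha(T)=0$. Choose a basis $x_1,\dots,x_r$ of a complement of $T$ with $\alpha(x_i)=0$ for $i\geq2$, and let $u_1,\dots,u_r$ be the dual basis of $H_{n+1}(M)$.

\begin{lemma}\label{normal}
There is a decomposition $M^\circ\cong M_T\natural P_1\natural\cdots\natural P_r$, with $M_T$ almost closed, $H_n(M_T)=T$ and $P_i=P(\alpha(x_i),\nu_i)$.
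\begin{enumerate}
\item[(a)] Unless $n\equiv0,1\bmod8$ and $\alpha$ is odd, $\beta$ factors through homology, and $P_i$ is determined by $\alpha(x_i)$, $\beta(u_i)$ and, for even $n$, $\phi(u_i)$.
\item[(b)] Let $n\equiv0,1\bmod8$ and let $\alpha$ be odd. For even $n$ assume $\phi(u_1)=0$. Then for $i\geq2$ the piece $P_i$ is determined by $\phi(u_i)$, and is $P(0,0)$ if $n$ is odd. We may take $\nu_1=\nu(y)\in\{0,\delta\}$ for any lift $y$ of $u_1$ with $\beta(y)=0$.
\item[(c)] If $8\mid n$ in (b), then $\nu_1=\omega\delta$. Moreover $\nu(y')=\omega\delta$ for every $y'$ with $\bar\nu(y')=0$ whose homology class is $\pm u_1$ mod $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Whitney trick, $x_i$ and a lift $y_i$ of $u_i$ are represented by spheres meeting in one point. A neighbourhood of their union is $P(\alpha(x_i),\nu(y_i))$. Its boundary is a homotopy sphere, so it splits off. We do this for $i=r,\dots,1$ in turn.

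In case (a), replacing $y_i$ by $y_i+x_i\eta$ changes $\nu(y_i)$ by $\delta$. So $P_i$ depends only on $\alpha(x_i)$ and $\bar\nu(y_i)$.

In case (b), we add $x_1\eta$ where necessary to get $\beta(y_i)=0$, and argue in the same way for $i\ge2$. Two lifts of $u_1$ with $\beta=0$ differ by $x\eta$ with $\alpha(x)$ even. Then $x\cdot u_1$ is even, so the lifts have the same normal bundle by \eqref{wall}.

For (c), note in addition that $\lambda(y_1,y_1)=0$ and that $\nu(4z)=0$ for all $z$.
\end{proof}

For odd $n$ and $\alpha(T)=0$, the manifold $M_T$ is determined by three invariants \cite[Theorem 7]{W6}: its linking form, the obstruction $\hat\beta\in H^{n+1}(M_T;\pi_{n+1}BO)$ to stable parallelizability, and a quadratic refinement $q$ of the linking form. For $n=7$ see \cite{Wi,Cr}. The refinement is superfluous if $|T|$ is odd. For $n\equiv5\bmod 8$, $M_T$ is the punctured boundary of a handlebody $V$ with handles of index $n+1$, and $q\colon T\to\Q/2\Z$ is the discriminant form of $V$.

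\section{Cohomology and tangent bundle of the orbit space}\label{se:orbit}

Let $\pi\colon M\to N$ be a principal circle bundle with Euler class $t\colon N\to\CP^\infty$. As $M$ is the homotopy fibre of $t$, it is $(n-1)$-connected exactly when $t$ is $n$-connected. We then call $N$ \emph{admissible}. Put $m=\lceil n/2\rceil$ and $d=\langle t^n,[N]\rangle$. The $(n-1)$-skeleton of $N$ is $\CP^{m-1}$, and $TM=\pi^*TN\oplus\R$.

Let $L^j$ be the real plane bundle underlying the $j$-th power of the hyperplane bundle, and let $\gamma=L-2$. The ring $KO(\CP^r)$ is generated by $\gamma$, and $KO(\CP^{2i})=\Z[\gamma]/\gamma^{i+1}$ \cite{Fu}. So $TN|_{\CP^{m-1}}$ extends stably to an integral combination $\xi$ of the $L^j$. Let $\alpha_N\in H^n(N;\pi_nBO)$ be the first obstruction to trivializing $TN-t^*\xi$. It pulls back to $\alpha$.

We shall often use the quadric $Q_n\subset\CP^{n+1}$. It is admissible, with $d=2$ and stable tangent bundle $\xi_Q=(n+2)L-L^2$.

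\begin{proposition}\label{necodd}
The conditions of Theorem \ref{odd} are necessary.
\end{proposition}

\begin{proof}
By duality, $H^n(N)$ is free of even rank, $H^{n+2}(N)=0$, and $H^{n+1}(N)=\Z z$ with $\langle zt^{m-1},[N]\rangle=1$ and $t^m=dz$. The Gysin sequence gives $G\cong H^{n+1}(M)\cong(\Z/d)\,\pi^*z\oplus H^n(N)$. The disc bundle $W$ bounded by $M$ shows that $\pi^*z$ has self-linking number $\pm1/d$ if $d\ne0$.

Let $n=4k-1$. Then $p_k(M)\in\pi^*H^{n+1}(N)$ is torsion if $d\neq0$. If $d=0$, the required divisibility is \cite[Lemma 4.1]{JS}, which is proved there for all $k$.

Let $n\equiv1\bmod8$. If $b_n=1$, then $H_n(N)=0$, so $\alpha=0$. If $\alpha=0$, then $\alpha_N=0$, because $H_n(M)\to H_n(N)$ is onto. Hence $\beta$ is pulled back from $H^{n+1}(N;\Z/2)$, and it vanishes when $d$ is odd.
\end{proof}

\begin{lemma}\label{transfer}
Let $S\subset N$ be an embedded $n$-sphere with normal bundle $a\in\pi_{n-1}(SO_n)$. The homology class of $\pi^{-1}S$ contains an embedded sphere whose normal bundle is $a\circ\eta$ if $N$ is spin, and trivial otherwise.
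\end{lemma}

\begin{proof}
We have $\pi^{-1}S=S^1\times S$. Do ambient surgery on an orbit $C=S^1\times\{p\}$ along a disc $D\subset M$. This requires a framing of $T_pS$ along $C$, and both framings can be used since $\pi_1(V_{2n-1,n})=0$.

The constant framing of $\pi^*T_pN\oplus\R^2$ extends over $D$ exactly when $N$ is spin. The tangent framing of $TD$ along $C$ has rotation number one. So the constant normal framing of $C$ extends over $D$ exactly when $N$ is not spin. In that case we use the constant framing of $T_pS$, and otherwise the twisted one.

With these choices the constant framing of $a_p$ extends over the core of the handle. Hence the normal bundle of the trace in $M\times I$ is $f^*a$, where $f$ extends the projection to $S$ and is constant on the core. The other end of the trace is an $(n+1)$-sphere. On it, a regular value of $f$ has as preimage a circle, whose framing is trivial in the first case and twisted in the second. So $f$ restricts to $0$ or $\eta$ respectively.
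\end{proof}

Now let $n=2m\geq14$. Let $H=H_n(N)=H^n(N)$, a unimodular lattice, and let $h=t^m\in H$, a primitive vector with $h^2=d$. The Gysin sequence gives
$$G=\pi_n(N)=h^\perp,\qquad H_{n+1}(M)=H/\Z h .$$
Put $E=\xi-(m+1)L$ and write $w_{n+2}(E)=c\,t^{m+1}$ with $c\in\Z/2$. Since $w(\gamma^i)=(1+t)^{\pm4^{i-1}}$, the number $c$ depends only on $\xi|_{\CP^{m-2}}$. For $Q_n$ we have $c=1$.

\begin{proposition}\label{neceven}
We have $\phi=c\,h$, and the conditions of Theorem \ref{even} are necessary.
\end{proposition}

\begin{proof}
Condition (1) holds because $G\subset H$. The classes $A\in H$ with $A\cdot h=1$ generate $H$. Each is represented by an embedded $\CP^m$: lift $\CP^m\subset\CP^\infty$ to $N$, alter the lift on the top cell, and apply Whitney's theorem. Its preimage in $M$ is a sphere $y_A$, and $\nu(y_A)$ is the pullback of its normal bundle $E_A$ along the Hopf map.

Choose $\xi$ to extend $TN|_{\CP^m}$, so that $E$ extends $E_A$ stably. The obstruction to extending $E_A\oplus\R$ over $\CP^{m+1}$ as a reduction of $E$ is $w_{n+2}(E)$. Therefore $\bar\nu(y_A)=c\,\tau_{n+1}$. This proves (3), and shows that $\phi(u)=c\,u\cdot h$ for all $u\in H$. Taking $u=h$, we see that $cd$ is even.

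The lattice $G$ is even, since its classes are embedded spheres and $n\neq2,4,8$. The radical of $G/2G$ has dimension $1$ for even $d$ and $0$ for odd $d$. So $b_n\equiv d+1\bmod2$, which gives (2).

Let $8\mid n$. Then $Sq^2\alpha_N=0$, so $\alpha_Nt^m=Sq^2(\alpha_Nt^{m-1})$. Also $t^n=Sq^2t^{n-1}$. Hence $\alpha_N\cdot h$ and $d$ are even if $N$ is spin. Write $w(E)=(1+t)^s$. If $c=\binom s{m+1}$ is odd, then $s$ is odd and $N$ is spin. Thus $\alpha(\phi)=c\,\alpha_N\cdot h=0$.

It remains to show $\omega=0$ when $\alpha$ is odd and $b_n$ is even or $1$. If $b_n$ is even, then $d$ is odd and $N$ is not spin. The class $du_1\in H/\Z h$ has a representative in $G$, so Lemmas \ref{transfer} and \ref{normal}(c) give $\omega=0$.

If $b_n=1$, then $d$ is even. So $A$ is an odd multiple of $u_1$, and $\alpha_N\cdot h$ is odd. Hence $N$ is not spin, $w_2(E)=0$ and $c=0$. The stable bundle $E$ is complex. Let $E'$ be a complex bundle of rank $m$ representing it over $\CP^m$. The pullback of $E'$ to $S^{n+1}$ is $c_{m+1}(E)$ times a generator of $\pi_n(U_m)$. This multiple is even, so the pullback vanishes in $\pi_n(SO_n)$.

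The bundle $E_A$ differs from $E'$ by a multiple of $\tau_n$ on the top cell. The composite $S^{n+1}\to\CP^m\to\CP^m\vee S^n$ is the Hopf map plus $m\eta\pm[\iota_2,\iota_n]$. The last two terms contribute nothing, since $m$ is even and $E'$ is trivial on $\CP^1$ as a real bundle. So $\nu(y_A)=0$ and $\omega=0$.
\end{proof}

\section{Constructions of free circle actions}\label{se:constr}

The first construction is due to Duan \cite{Du}; see \cite[Proposition 2.2]{JS}.

\begin{lemma}\label{duan}
If $M$ admits a free circle action, so does $M\#_2(S^n\times S^{n+1})$.
\end{lemma}

\begin{lemma}\label{bott}
Let $2r\geq l\geq4$. Every element of $\pi_l(BO)$ is represented by a bundle of rank $2r$ over $S^l$ whose sphere bundle admits a free circle action. If the element has finite order, the bundle has zero Euler class.
\end{lemma}

\begin{proof}
Let $u\mapsto J_u$ be a smooth map from $S^{l-2}$ to the space $SO_{2r}/U_r$ of orthogonal complex structures. Let $e^{i\theta}$ act on $S^{l-2}\times D^2\times\R^{2r}$ by $(u,z,v)\mapsto(u,e^{2i\theta}z,e^{\theta J_u}v)$. Let it act on $D^{l-1}\times(S^1\times_{\pm1}\R^{2r})$ by multiplication on $S^1$. Glue the two pieces equivariantly by
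$$(u,[e^{i\theta},v])\mapsto(u,e^{2i\theta},e^{\theta J_u}v).$$
The result is a vector bundle over $S^l$, and the action is free on its unit sphere bundle.

The clutching class is given by the loops $\theta\mapsto e^{\theta J_u}e^{-\theta J_0}$, $0\le\theta\le\pi$. This is Bott's homomorphism $\pi_{l-2}(SO_{2r}/U_r)\to\pi_{l-1}(SO_{2r})$. Its composite with stabilization is an isomorphism, because $l-2\le2r-2$ lies in the stable range of $SO_{2r}/U_r$ \cite{Bo}. Both claims follow.
\end{proof}

The next lemma uses a connected sum along a skeleton, a familiar device in modified surgery (cf.\ \cite{Kr}).

\begin{lemma}\label{sum}
Let $n$ be odd. Let $N_1,N_2$ be admissible, with $H_n(N_i)=0$, degrees $d_i$ and the same $\xi$. Then there is an admissible $N$ with $H_n(N)=0$, the same $\xi$, and $d=d_1+d_2$.
\end{lemma}

\begin{proof}
Embed $\CP^{m-1}$ in each $N_i$. The normal bundles are isomorphic and have a section. So we can remove the tubular neighbourhoods and glue the complements $C_1,C_2$ to get an oriented manifold $N$. The class $t$ extends over the resulting bordism, which gives $d=d_1+d_2$. By duality, $C_i$ is homotopy equivalent to a parallel copy of $\CP^{m-1}$. Hence $H_j(N,C_1)=H^{2n-j}(C_2)=0$ for $j\le n$.
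\end{proof}

We shall vary orbit spaces by surgery, as in \cite{Hs} and \cite[Lemma 4.2]{JS}. Call a stable bundle \emph{$J$-trivial} if it is fibre homotopy trivial. We use the following results.
\begin{itemize}
\item The bundle $g^e(\psi^g-1)x$ is $J$-trivial for large $e$. After localization at $2$, the map $\psi^3-1\colon BSO\to BSO$ factors through $G/O$ \cite{Qu,Su}.
\item If $g$ is a primitive root mod $p^2$ for an odd prime $p$, or $g=3$ for $p=2$, then $\ord_p(g^{2k}-1)=\ord_p j(4k-1)$ \cite{AJ}.
\item For odd $n$, the surgery obstruction of $N\to G/O$ vanishes if the map is zero on reduced mod $2$ cohomology \cite{RS}. This applies to twice any map that factors through a suspension.
\end{itemize}

\section{Proof of Theorem \ref{odd}}\label{se:odd}

It remains to prove sufficiency. By Lemmas \ref{normal} and \ref{duan}, it suffices to treat $b_n=0,1$ when $\alpha=0$, and $b_n=2,3$ when $\alpha\ne0$.

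\medskip\noindent\emph{The case $b_n=0$.} Let $d=|T|$, and let $N_d$ be the sum of $d$ copies of $\CP^n$ given by Lemma \ref{sum}. It is spin, and its circle bundle has the required linking form for one orientation. This settles $n\equiv1\bmod8$, where $d$ is odd and $\hat\beta=0$. It also settles $n\equiv5\bmod 8$ with $d$ odd.

Let $n\equiv5\bmod8$ and let $d$ be even. There are two refinements $q$, which differ by $1$ on the generator. We compute $q$ for an admissible $N$ with $H_n(N)=0$. Form the closed topological manifold $X=W\cup-V$, and extend $z\in H^{n+1}(W)$ to $x\in H^{n+1}(X)$. Then $x^2=1/d-q(\pi^*z)$ in $\Q/2\Z$, and $x\,t^m=1$.

On the $n$-skeleton of $X$ the tangent bundle agrees with $\xi+L$. Since $n+1\neq2,4,8$, the Wu class $v_{n+1}(X)$ is that of $\xi+L$. For $N_d$ this class is $t^m$. For the sum of $d/2$ copies of $Q_n$ it is $(m+1)t^m=0$. So both refinements occur.

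Let $n=4k-1$. The quotient $K=N_d/\CP^{m-1}$ is a suspension with only even cells, so some $x\in\widetilde{KO}(K)$ restricts to once or twice a generator on the bottom cell $S^{n+1}$. Let $p$ be a prime dividing $d$, and let $g$ be a primitive root mod $p^2$. Then $2g^e(\psi^g-1)x$ comes from a normal invariant with zero surgery obstruction. Its value on the bottom cell is prime to $p$, since $p\nmid j(n)$.

Taking combinations over $p$, we obtain manifolds $N'\simeq N_d$ for which the change of tangent bundle on the bottom cell takes every value mod $d$. So every $\hat\beta\in\Z/d$ occurs.

\medskip\noindent\emph{The case $b_n=1$.} For $n\equiv1,5\bmod8$, the manifold $M^\circ$ is a punctured $S^n$-bundle over $S^{n+1}$ with zero Euler class, and Lemma \ref{bott} applies. The case $n\equiv7\bmod 8$ is \cite[Theorem 1.3]{JS}.

Let $n=8s+3$ with $s\geq1$. Let $N_0\to\CP^m$ be the sphere bundle of $L\oplus\R^{n-2}$. Collapsing a section gives a map $N_0\to K=\Sigma^{8s}\CP^{m+1}$. Let $\mathcal G\subset[K,G/O]$ be the subgroup of maps that vanish on reduced mod $2$ cohomology. For $f\in\mathcal G$ with associated bundle $\epsilon$, put
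$$e(f)=ch_{2k}(\epsilon\otimes\C)\in H^{n+1}(K)=\Z.$$
We claim that $e(\mathcal G)\supset j(n)\Z$.

Let $x\in\widetilde K(K)$ be the product of the Bott class of $S^{8s}$ with the reduced hyperplane bundle. Its realification $x_\R$ has $ch_{2k}(x_\R\otimes\C)=1$, so $(\psi^g-1)x_\R$ has $e=g^{2k}-1$. After doubling, this proves the claim at odd primes. The Chern classes of $x$ are $c_{4s+i}(x)=\pm(4s+i-1)!/i!$ times generators, and these are even. So $K\to BSO\to(G/O)_{(2)}$ is zero on reduced mod $2$ cohomology. This proves the claim at $2$.

Given a multiple $e$ of $j(n)$, we thus obtain $N'\simeq N_0$ with tangent bundle $TN_0+\epsilon$ and
$$\langle p_k(N')t^{m-1},[N']\rangle=\pm(2k-1)!\,e.$$
Here $TN_0$ contributes nothing, since it is pulled back from $\CP^m$. The generator of $\pi_{n-1}(N')=\Z$ has trivial normal bundle, because $J$ is injective on $\pi_{n-1}(BO)$. Surgery on it gives an admissible $N$ with $H_n(N)=0$, $d=0$ and the same characteristic number. Its circle bundle has $G=\Z$, and $p_k$ is $(2k-1)!\,e$ times a generator.

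\medskip\noindent\emph{The case $\alpha\neq0$.} Here $n\equiv1\bmod8$, and Lemma \ref{normal}(b) gives $P_1=P(1,\varepsilon\delta)$ with $\varepsilon\in\{0,1\}$. If $b_n=2$, let $N_0=N_d$. If $b_n=3$, let $N_0$ be the sphere bundle of $L\oplus\R^n$ over $\CP^{m-1}$. In both cases $N_0$ is spin.

Let $Y$ be the plumbing of two $D^n$-bundles over spheres $e_1,e_2$, with classes $\varepsilon\tau_n$ and a stably nontrivial $a$. Suppose $\partial Y$ is standard, and close $Y$ up to $\bar Y$. In the circle bundle over $N_0\#\bar Y$ we may take $u_1=[\pi^{-1}e_1]$. By Lemma \ref{transfer}, it contains a sphere with normal bundle $\varepsilon\delta$. So this circle bundle is almost diffeomorphic to $M$.

If $\varepsilon=0$, then $Y$ is a punctured sphere bundle, so $\partial Y$ is standard. Let $\varepsilon=1$, and write $[a_1,a_2]$ for a plumbing. A change of basis gives
$$[\tau_n,a]\natural[\tau_n,\tau_n]\cong[\tau_n,a+\tau_n]\natural[0,\tau_n].$$
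So replacing $a$ by $a+\tau_n$ changes $\partial Y$ by the Kervaire sphere, which generates $bP_{2n}$. We are therefore done if $\partial Y\in bP_{2n}$.

By \cite[Theorem 1.4]{BS}, the boundary of an almost closed $(n-1)$-connected $2n$-manifold lies in $bP_{2n}$ for $n\ne9,12$. For $n=9$ its class in $\operatorname{coker}J$ is $0$ or $\eta\eta_4$.

Suppose $n=9$ and the class is $\eta\eta_4$. Attach a $2$-handle to $S^1\times Y$ along $S^1\times\mathrm{pt}$ with the twisted framing. The proof of Lemma \ref{transfer} and Lemma \ref{normal}(b) identify the result with $P(1,\delta)\natural P(0,0)$. Its boundary represents $\eta\cdot\eta\eta_4$, which is nonzero in $\operatorname{coker}J$ \cite{To}. The other summands of $M^\circ$ have standard boundary, so this contradicts the fact that $M$ is closed. \qed

\section{The signature of the orbit space}\label{se:sign}

In this section $n=2m\ge64$.

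\begin{lemma}\label{bern}
For each odd prime $p$ there is an $i$ with $m/2<i\le m$ such that $p$ divides neither $2^{2i-1}-1$ nor the numerator of $B_i/4i$.
\end{lemma}

\begin{proof}
If $p\le2m+1$, take for $i$ the largest multiple of $(p-1)/2$ not exceeding $m$. Then $p$ divides the denominator of $B_i/4i$, and $2^{2i-1}\equiv1/2\not\equiv1\bmod p$.

Let $p>2m+1$ and suppose the lemma fails. We use Hermite's method. The coefficient of $t^{2i}$ in $t/\sinh t$ is $\pm(2^{2i}-2)B_i/(2i)!$. So there is an even polynomial $F\neq0$ over $\mathbb F_p$, of degree at most $m$, with
$$F(t)(e^t-e^{-t})\equiv2t\pmod{t^{2m+3}}.$$
Apply $D^2(D+1)^{m+1}$, where $D=d/dt$. This gives $(D+1)^2(D+2)^{m+1}F\equiv0\bmod t^m$. The operator is invertible on polynomials of degree at most $m$. Hence $F$ is a nonzero multiple of
$$(1+D)^{-2}(1+D/2)^{-m-1}t^m=t^m-\tfrac12m(m+5)t^{m-1}+\cdots.$$
Since $p>m+5$, this polynomial is not even, a contradiction.
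\end{proof}

Let $N^\circ$ be a compact $2n$-manifold with boundary in $bP_{2n}$ and an $n$-connected map $t$ to $\CP^\infty$. Coning off the boundary gives a Poincar\'e complex $N$ with only even cells. Capping with a parallelizable manifold instead gives a degree one normal map to $N$, whose domain has tangent bundle pulled back from a bundle $\vartheta$ over $N$. For $J$-trivial $\epsilon$ put
$$s(\epsilon)=\langle\LL(\vartheta+\epsilon),[N]\rangle-\sign N,$$
where $\LL$ is the Hirzebruch class. This is $8$ times a surgery obstruction. If it vanishes, there is a closed admissible $N'\simeq N$ with stable tangent bundle $\vartheta+\epsilon$ \cite{Br}.

Let $\JJ_0\subset\widetilde{KO}(N)$ be generated by the pullbacks of $J$-trivial bundles over $\CP^n$ and over $N/N^{(n)}$. Adding an element of $\JJ_0$ changes neither $\alpha|_G$ nor $c$.

\begin{proposition}\label{absorb}
Let $\JJ\supset\JJ_0$ be a group of $J$-trivial bundles over $N$. If $s$ has a zero in $\JJ\otimes\Z_2$, then it has a zero in $\JJ$.
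\end{proposition}

Here $\Z_p$ denotes the $p$-adic integers.

\begin{proof}
The function $s$ is an integer valued polynomial. Bundles from the top cell shift it by all multiples of a fixed nonzero integer. By the Chinese remainder theorem it suffices to find a zero in $\JJ_0\otimes\Z_p$ for each odd $p$.

Take $i$ from Lemma \ref{bern} and a primitive root $g$ mod $p^2$. Let $x$ be the realification of a complex bundle over $N/N^{(4i-2)}$ whose $ch_{2i}$ generates $H^{4i}(N)$. Put $\epsilon=(\psi^g-1)x$ and $\LL(\epsilon)=1+z$. The leading term of $z$ is
$$\pm2^{2i+2}(2^{2i-1}-1)\frac{B_i}{4i}(g^{2i}-1)$$
times a generator, and this coefficient is a $p$-adic unit. Also $z^2=0$.

Put $y=\tanh^2t$, so that $\LL(L^2-L)=1+y$. For $\mu,r\in\Z_p$ we get
$$s(\mu(L^2-L)+r\epsilon)=s(\mu(L^2-L))+r\,\ell(\mu),\qquad\ell(\mu)=\langle\LL(\vartheta)(1+y)^\mu z,[N]\rangle\in\Z_p.$$
The $(m-i)$-th finite difference of $\ell$ is $\langle t^{2(m-i)}z,[N]\rangle$, which is a unit. So $\ell(\mu)$ is a unit for some $\mu$, and we solve for $r$.
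\end{proof}

\begin{lemma}\label{two}
Let $n\equiv0,2,4\bmod8$. Suppose that $d=2$, that $\sign N=\sign Q_n$, and that $\zeta=\vartheta-t^*\xi_Q$ is trivial on the $(n-3)$-skeleton. Then $s$ has a zero in $\JJ_0$.
\end{lemma}

\begin{proof}
By Adams \cite{AC}, $2^{i-m+1}ch_i(\zeta\otimes\C)$ is $2$-integral. So the power sums $i!\,ch_i$ are divisible by $2$ at least $m-1-\log_2(n+1)$ times. By Newton's formulas, the Pontrjagin classes of $\zeta$ are divisible by $2^e$ with $e\geq m-1-2\log_2(n+1)$. The $\LL$-polynomials have odd denominators, so $\LL(\zeta)\equiv1\bmod2^e$.

With $y=\tanh^2t$ we have $\LL(L^3-L)=f=(1+3y)/(1+y/3)$, and
$$\log f=\sum_{i\ge1}(-1)^{i-1}\frac{3^i-3^{-i}}{i}\,y^i.$$
Each coefficient is $8$ times a $2$-adic unit. So $s(\mu(L^3-L))=s_0+s_1\mu+\cdots$ lies in $\Z_2[\mu]$.

For any power series $g$, a residue calculation shows that $\langle\LL(\xi_Q)g(y),[N]\rangle$ is the coefficient of $y^m$ in $2g(y)/(1-y^2)$. For $g=1$ this is $\sign Q_n$. Hence, mod $2^e$,
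$$s_0\equiv0,\qquad s_1\equiv\pm2\sum_{1\le i\le m,\ i\equiv m\,(2)}\frac{3^i-3^{-i}}i .$$
If $m\equiv1\bmod4$, the sum has an odd number of terms, so $\ord_2s_1=4$.

If $m=2k$, put $\ell=\log9\in8\Z_2^\times$. The sum equals
$$\sum_{r=1}^k\frac{\sinh r\ell}{r}=\ell\Bigl(k+\sum_{j\ge1}\frac{\ell^{2j}}{(2j+1)!}\sum_{r=1}^kr^{2j}\Bigr).$$
Since $\ord_2\sum_{r\le k}r^{2j}\geq\ord_2k-1$, we get $\ord_2s_1=4+\ord_2k$.

In both cases $2\ord_2s_1\le4+2\log_2n<e$, because $n\ge64$. Hensel's lemma gives a zero in $\JJ_0\otimes\Z_2$, and Proposition \ref{absorb} applies.
\end{proof}

\section{Proof of Theorem \ref{even}}\label{se:even}

For $n=6$ the Gysin sequence still gives $T=0$. Since $\pi_5(SO)=\pi_6(SO_6)=0$, splitting off plumbings shows that $M$ is then almost diffeomorphic to $\#_r(S^6\times S^7)$. Lemma \ref{duan}, applied to $S^{13}$ and $S^6\times S^7$, finishes this case.

Let $n\geq14$ and let $M$ satisfy (1)--(4). Write $\alpha=au_1$, with $a\in\{0,1\}$ if $n\equiv2\bmod8$ and $a=0$ if $n\equiv6\bmod 8$. Up to isomorphism there are three possibilities for $\phi$: it is zero, it is nonzero with $u_1(\phi)=0$, or $u_1(\phi)=1$. If $a=0$ and $\phi\ne0$, we choose $u_1$ so that the last holds.

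By Lemmas \ref{normal} and \ref{duan}, it suffices to realize the invariants in the smallest possible rank of each parity. We put $\omega=0$ where it is not defined. Let $S_a$ be the $S^n$-bundle over $S^n$ with stable class $a$. It has a hyperbolic basis $e,f$, where $f$ is the fibre, $\alpha(e)=a$ and $\alpha(f)=0$.

\medskip\noindent\emph{Case 1: $\phi=0$ and $\omega=0$.} For $b_n=0$ use the sphere. For $b_n=1$ we have $M^\circ=P(a,0)$, a punctured $S^{n+1}$-bundle over $S^n$, and Lemma \ref{bott} applies. For $b_n=2$ take $N=\CP^n\#S_a$.

\medskip\noindent\emph{Case 2: $\phi\ne0$, $u_1(\phi)=0$ and $\omega=0$.} Here $b_n=3$, and we take $N=Q_n\#S_a$. Then $\phi=h$ and $u_1=f$, and $\omega=0$ by Lemma \ref{transfer}.

\medskip\noindent\emph{Case 3: $u_1(\phi)=1$.} Here $b_n=1$. If $a=0$, take $N=Q_n$. This completes the proof for $n\equiv6\bmod8$, and from now on $n\ge64$.

We need an admissible $N_1$ with $d=2$ and $\alpha_{N_1}\cdot h\equiv a\bmod2$, whose $\xi$ agrees with $\xi_Q$ on $\CP^{m-2}$. If $a$ is even, take $N_1=Q_n$. If $a$ is odd, then $\alpha(\phi)\ne0$. So $n\equiv2,4\bmod8$ and $n\geq180$, and Proposition \ref{app} provides $N_1$.

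Choose $A\in H_n(N_1)$ with $A\cdot h=1$. Representing it by $\CP^m$ shows that $A^2\equiv w_n(E)\equiv m+1\bmod2$. In $N_1\#S_b$ put $A'=A+e+rf$. Choose $r$ so that $A'^2=1$ if $m$ is even and $A'^2=0$ if $m$ is odd.

The lattice $H_0$ spanned by $A'$ and $h$ is unimodular and has the signature of $Q_n$. The complement of $h$ in $H_0$ is generated by $2A'-h$, and
$$\alpha(2A'-h)=2\alpha_{N_1}(A)+2b-\alpha_{N_1}\cdot h.$$
We choose $b$ so that this equals $a$.

The lattice $H_0^\perp\subset h^\perp$ is spherical and unimodular. So it is carried by an embedded almost closed $(n-1)$-connected handlebody, as in \cite{KW}. Remove this handlebody. The remainder $N^\circ$ has middle homology $H_0$, and its boundary lies in $bP_{2n}$ by \cite{BS}. Lemma \ref{two} now gives a closed admissible manifold with $G=\Z$, $\alpha=a$ and $c=1$, as required.

\medskip\noindent\emph{Case 4: $\omega=1$.} Here $8\mid n$, $a$ is odd and $b_n=3$. Let $Y$ be the almost closed $(n-1)$-connected $2n$-manifold with hyperbolic basis $e,f$ and $\alpha(e)=\alpha(f)=a$. Then $\partial Y\in bP_{2n}$, and $\alpha=ax$ for $x=e+f$.

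A sphere with Euler number $2$ and stable class $2a$ has normal bundle $\tau_n+2a'$ for some $a'$, and $(\tau_n+2a')\circ\eta=\delta$. By Lemmas \ref{transfer} and \ref{normal}(c), a spin orbit space containing such a class $x\in G$, with $u_1\equiv x\bmod4$, therefore has $\omega=1$.

If $\phi\ne0$, apply Lemma \ref{two} to $Q_n^\circ\natural Y$.

If $\phi=0$, let $N_0$ be the $S^n$-bundle over $\CP^m$ with stable class $L-L^2$. It is admissible and spin, with $\xi=(m+2)L-L^2$ and $c=0$. As $w_n(L-L^2)=0$, it has a section $A$ with $A^2=0$.

Compose the branched double cover $Q_m\to\CP^m$ with this section, and deform the composite to an embedding. Since $TQ_m$ is stably $\xi$, the normal bundle is stably trivial. Its Euler number is zero, so it is trivial. We get a collapse map $N_0^\circ\natural Y\to S^n$. Let $\epsilon$ be the pullback of $a\,j(n-1)$ times a generator of $\pi_n(BO)$. It is $J$-trivial.

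Since $\sign Q_m=2$, the formula for $\LL_{n/4}$ gives $s(r\epsilon)=s(0)+r\kappa$ with $\ord_2\kappa=m+2$. The number $s(0)$ is the signature of a closed $(n-1)$-connected $2n$-manifold. By \cite[Corollary 2.18]{KR} it is divisible by $2^{2m-2\ord_2m-3}$, hence by $2^{m+2}$.

Proposition \ref{absorb}, with $\JJ=\JJ_0+\Z\epsilon$, now gives a closed admissible spin manifold with $c=0$ and $\alpha=a(x+2r\,j(n-1)A)$ for some integer $r$. The class in parentheses is primitive in $H/\Z h$ and congruent to $x$ mod $4$. So $\omega=1$. \qed

\section{Appendix}

Let $BO\langle r\rangle$ be the $(r-1)$-connected cover of $BO$, with Thom spectrum $MO\langle r\rangle$. Let $n\equiv2,4\bmod8$ and $n\geq180$. Put
$$\xi=\xi_Q,\quad R'=MO\langle n-1\rangle\quad(n\equiv2),\qquad\qquad\xi=\xi_Q+\gamma^{n/4},\quad R'=MO\langle n-2\rangle\quad(n\equiv4).$$
Put also $R=MO\langle n\rangle$ and $R''=MO\langle n-4\rangle$. Let $X$ be the Thom spectrum of $-\xi$ over $\CP^\infty$, with bottom cell in dimension $0$, and let $X_0$ be its part over $\CP^2$. Then $\pi_*(X\wedge R)$ is the bordism group of pairs $(N,t)$ with a lift of $TN-t^*\xi$ to $BO\langle n\rangle$.

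\begin{lemma}\label{lift}
The groups $\pi_{2n-4}R$ and $\pi_{2n-4}R'$ have the same image in $\pi_{2n-4}R''$.
\end{lemma}

\begin{proof}
Put $l=n-2$, and represent a class of $\pi_{2l}R'$ by an $(l-1)$-connected manifold $Z$. If $n\equiv2\bmod 8$, the structure lifts to $BO\langle n\rangle$, since $H^{n-1}(Z)=0$.

Let $n\equiv4\bmod8$. The obstruction to lifting is a class in $H^l(Z;\Z/2)$. The square of an integral lift $\chi$ is even and well defined mod $4$. Suppose it is $0$ mod $4$ and the obstruction is nonzero. After adding $S^l\times S^l$, we can choose $\chi$ primitive with $\chi^2=0$. Surgery on $\chi$ then kills the obstruction.

So it suffices to find one $Z_1$ with $\chi^2=2$ that bounds an $(l-3)$-connected manifold. We use that the generator of $\pi_{l-1}(SO)$ factors through $\eta^2$; compare Schultz \cite{Sc}. By \cite{BM}, choose $\rho\in\pi_{l-3}(SO_{l-6})$ generating $\pi_{l-3}(SO)$.

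Let $Z_0$ be the connected sum of two sphere bundles. The first is the $S^l$-bundle over $S^l$ with class $\rho\eta^2$, with fibre $x_1$ and section $x_2$. The second is the $S^{l+2}$-bundle over $S^{l-2}$ with class $\rho$, with fibre $w^*$ and section $w$.

Using \eqref{eta} twice, embed $x_2\circ\eta^2$ near $x_2$ and disjoint from it, with normal bundle $\rho\eta^4=0$. Tube it to $w^*$, and let $Z_1$ be the result of surgery on this $(l+2)$-sphere. Then $Z_1$ is $(l-1)$-connected, has $H_l(Z_1)\cong H_l(Z_0)$, and bounds an $(l-3)$-connected manifold.

The collapse map $Z_0\to S^{l-2}$ of the surgery sphere takes the values $\pm1$, $\eta^2$, $0$ on $w$, $x_1$, $x_2$. It vanishes on spheres in the complement. So the hyperbolic basis of $H_l(Z_1)$ is represented in $Z_0$ by $x_1+w\eta^2$ and $x_2$. Both have nontrivial stable normal bundle, so $\chi^2=2$.
\end{proof}

\begin{lemma}\label{inj}
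The map $\pi_{2n-1}(X_0\wedge R)\to\pi_{2n-1}(X_0\wedge R')$ is injective.
\end{lemma}

\begin{proof}
Let $i\in\{2n-5,2n-3,2n-1\}$. By surgery, every class in $\pi_iR$ contains a homotopy sphere \cite{KM,WK}. So $\pi_i^s\to\pi_iR$ is onto, and it kills the image of $J$. By \cite[Theorem 3.2]{BHS}, the kernel of $\pi^s_{2r+e}\to\pi_{2r+e}MO\langle r\rangle$ is the image of $J$ for $r\geq176$ and $2\le e\le7$. Hence $\pi_iR\to\pi_iR''$ is injective.

Since $w_2(\xi)=0$, we have $X_0=X_1\cup_\theta e^4$ with $X_1=S^0\vee S^2$. Let $x$ lie in the kernel. Its image in $\pi_{2n-5}R$ vanishes, so $x$ comes from some $x_1\in\pi_{2n-1}(X_1\wedge R)$. The image of $x_1$ over $R'$ is $\theta_*z$ for some $z\in\pi_{2n-4}R'$.

By Lemma \ref{lift}, some $z_0\in\pi_{2n-4}R$ has the same image as $z$ over $R''$. Then $x_1-\theta_*z_0\in\pi_{2n-1}R\oplus\pi_{2n-3}R$ vanishes over $R''$, so it is zero. Thus $x=0$.
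\end{proof}

\begin{proposition}\label{app}
There is an admissible $N$ with this $\xi$, with $d=2$, and with $\alpha_N\cdot h$ odd.
\end{proposition}

\begin{proof}
The quadric $Q_n$ defines a class in $\pi_{2n}(X\wedge R')$. The map $X\to X/X_0$ corresponds to passing to the submanifold dual to $t^3$, which here is $Q=Q_{n-3}$. We first lift the structure of $Q$ to $BO\langle n\rangle$ so that $\alpha_Qt^{m-3}$ is odd. Recall that $t^i$ is twice a generator of $H^{2i}(Q)$ for $m-1\le i\le n-3$.

Let $n\equiv4\bmod8$. The obstruction to lifting $\gamma^{n/4}$ is a multiple of $t^{m-1}$ mod $2$, so it vanishes on $Q$. We have $ch_m(\gamma^{n/4}\otimes\C)=t^m$, while a generator of $\pi_n(BO)$ has $ch_m=2$. So $\alpha_Q=\pm t^m/2$, as required.

Let $n\equiv2\bmod8$. The fibre of $BO\langle n\rangle\to BO\langle n-1\rangle$ is $K(\Z/2,n-2)$, and the fundamental class of $BO\langle n\rangle$ restricts to $Sq^2$ on it. Alter the trivial lift by the generator $z\in H^{n-2}(Q;\Z/2)$. Then $\alpha_Q=Sq^2z$. As $m-3$ is even, $\alpha_Qt^{m-3}=w_2(Q)\,z\,t^{m-3}=z\,t^{m-2}\ne0$.

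In both cases we obtain a class in $\pi_{2n}(X/X_0\wedge R)$. Its boundary in $\pi_{2n-1}(X_0\wedge R)$ vanishes over $R'$, because there the class comes from $Q_n$. By Lemma \ref{inj} the boundary is zero. So the class lifts to some $[N]\in\pi_{2n}(X\wedge R)$, with $d=2$ and $\alpha_Nt^m$ odd. Surgery below the middle dimension makes $N$ admissible \cite{Kr}.
\end{proof}

{\footnotesize
\begin{thebibliography}{BHS}
\bibitem[A1]{AC} J. F. Adams, On Chern characters and the structure of the unitary group, Proc. Cambridge Philos. Soc. 57 (1961).
\bibitem[A2]{AJ} J. F. Adams, On the groups $J(X)$ II, Topology 3 (1965).
\bibitem[BM]{BM} M. G. Barratt and M. E. Mahowald, The metastable homotopy of $O(n)$, Bull. Amer. Math. Soc. 70 (1964).
\bibitem[Bo]{Bo} R. Bott, The stable homotopy of the classical groups, Ann. of Math. 70 (1959).
\bibitem[Br]{Br} W. Browder, Surgery on simply-connected manifolds, Springer, 1972.
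\bibitem[BHS]{BHS} R. Burklund, J. Hahn and A. Senger, Inertia groups in the metastable range, arXiv:2010.09869.
\bibitem[BS]{BS} R. Burklund and A. Senger, On the high-dimensional geography problem, arXiv:2007.05127.
\bibitem[Cr]{Cr} D. Crowley, The classification of highly connected manifolds in dimensions 7 and 15, thesis, Indiana University, 2002.
\bibitem[Du]{Du} H. Duan, Circle actions and suspension operations on smooth manifolds, arXiv:2202.06225.
\bibitem[DL]{DL} H. Duan and C. Liang, Circle bundles over 4-manifolds, Arch. Math. 85 (2005).
\bibitem[Fu]{Fu} M. Fujii, $K_O$-groups of projective spaces, Osaka J. Math. 4 (1967).
\bibitem[GR]{GR} F. Galaz-Garc\'ia and P. Reiser, Free torus actions and twisted suspensions, arXiv:2305.06068.
\bibitem[Hs]{Hs} W.-C. Hsiang, A note on free differentiable actions of $S^1$ and $S^3$ on homotopy spheres, Ann. of Math. 83 (1966).
\bibitem[Ji]{Ji} Y. Jiang, Regular circle actions on 2-connected 7-manifolds, J. London Math. Soc. 90 (2014).
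\bibitem[JS]{JS} Y. Jiang and Y. Su, Free circle actions on $(n-1)$-connected $(2n+1)$-manifolds, Pacific J. Math. 338 (2025), 1--17. Numbering as in arXiv:2409.03194.
\bibitem[Ke]{Ke} M. Kervaire, Some nonstable homotopy groups of Lie groups, Illinois J. Math. 4 (1960).
\bibitem[KM]{KM} M. Kervaire and J. Milnor, Groups of homotopy spheres I, Ann. of Math. 77 (1963).
\bibitem[KR]{KR} M. Krannich and J. Reinhold, Characteristic numbers of manifold bundles over surfaces with highly connected fibers, arXiv:1807.11539.
\bibitem[Kr]{Kr} M. Kreck, Surgery and duality, Ann. of Math. 149 (1999).
\bibitem[KW]{KW} R. Kulkarni and J. Wood, Topology of nonsingular complex hypersurfaces, Adv. Math. 35 (1980).
\bibitem[Qu]{Qu} D. Quillen, The Adams conjecture, Topology 10 (1971).
\bibitem[RS]{RS} C. Rourke and D. Sullivan, On the Kervaire obstruction, Ann. of Math. 94 (1971).
\bibitem[Sc]{Sc} R. Schultz, Composition constructions on diffeomorphisms of $S^p\times S^q$, Pacific J. Math. 42 (1972).
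\bibitem[Su]{Su} D. Sullivan, Genetics of homotopy theory and the Adams conjecture, Ann. of Math. 100 (1974).
\bibitem[To]{To} H. Toda, Composition methods in homotopy groups of spheres, Princeton, 1962.
\bibitem[W1]{WK} C. T. C. Wall, Killing the middle homotopy groups of odd dimensional manifolds, Trans. Amer. Math. Soc. 103 (1962).
\bibitem[W2]{W1} C. T. C. Wall, Classification problems in differential topology I, Topology 2 (1963).
\bibitem[W3]{W6} C. T. C. Wall, Classification problems in differential topology VI, Topology 6 (1967).
\bibitem[Wi]{Wi} D. Wilkens, Closed $(s-1)$-connected $(2s+1)$-manifolds, $s=3,7$, Bull. London Math. Soc. 4 (1972).
\end{thebibliography}
}
\end{document}
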